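\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\eps{\varepsilon}
\newcommand\Tr{{\rm Tr}\,}
\newcommand\Hh{{\cal H}}
\newcommand\Vv{{\cal V}}
\newcommand\Mm{{\cal M}}
\newcommand\Nn{{\cal N}}
\newcommand\Cc{{\cal C}}
\newcommand\Ll{{\cal L}}
\newcommand\lt{{\rm l}}
\newcommand\hv{{\rm h}}

\newtheorem{thm}{THEOREM}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{COROLLARY}

\begin{document}

\title{\bf{COMPLETE PHASE SEPARATION IN A DILUTE\\ MIXTURE OF LIGHT AND HEAVY FERMIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two species of fermions in three dimensions, with mass ratio $M$ and a
repulsive interspecies interaction of scattering length $a$, hard spheres
included. We prove that for large $M$ the Stoner transition takes place while
the gas is still dilute. If $g=(2/3\pi)M^{3/5}k_{\rm F}a$ exceeds a constant
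$g_*$, the pressure at zero temperature is exactly the larger of the two ideal
gas pressures. There is then a line of first order transitions, and the ground
states separate into pure phases. The threshold is sharp as $M\to\infty$. The
constant $g_*$ is defined by a one-particle inequality. It is finite, and it
equals the mean-field value $1$ if the Lieb--Thirring conjecture holds in three
dimensions.
\end{abstract}

\section{Introduction and Main Results}

Much is known rigorously about the repulsive Fermi gas at low density. The
leading effect of the interaction was determined in \cite{LSS} for the ground
state energy and in \cite{S} for the pressure. The next term, the Huang--Yang
correction, was established in \cite{GHNS}; see \cite{CWZ} for positive
temperature. In all these results the interaction is a small correction, and
the two spin species stay mixed.

The main qualitative question about this gas is whether repulsion can drive the
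species apart, as proposed by Stoner \cite{St}. For equal masses this is
predicted at $k_{\rm F}a$ of order one, where no expansion is available. A large
mass ratio should move the transition to small $k_{\rm F}a$ \cite{KC,CH,FP}. Cui
and Ho \cite{CH} showed that for a large enough mass ratio the separated state
has lower energy than the homogeneous mixture, and computed the mean-field phase
diagram. Such a comparison does not identify the ground state. It leaves open
droplet phases, modulated phases, and a small concentration of one species
dissolved in the other. An asymptotic formula for the energy cannot exclude
these either.

Segregation has been proved on the lattice, by Freericks, Lieb and Ueltschi
\cite{FLU} for the Falicov--Kimball model and by Ueltschi \cite{U} for the
strongly asymmetric Hubbard model. There the heavy particles occupy every site
of their domain, so the heavy phase has no quantum fluctuations. The case in
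which they form a Fermi sea is singled out in \cite{U} as a major open question.
In the continuum this is the only case. The known transitions in the quantum
Widom--Rowlinson model \cite{CP,I} concern Boltzmann statistics.

In this paper we prove that the dilute continuum mixture separates completely,
and we locate the threshold to leading order in $M$. The pressure in the
separated regime is obtained with no error term. We are not aware of an earlier
proof of a phase transition in a dilute Fermi gas with short range forces.

\bigskip
The Hilbert space is the tensor product of two fermionic Fock spaces over
$L^2(\Lambda)$, where $\Lambda$ is a cube of side $L$. We write $X=(x_i)$ for
the positions of the light particles, $Y=(y_j)$ for those of the heavy
particles, and $N_\lt$, $N_\hv$ for their numbers. The masses are $1/2$ and
$M/2$, and $\hbar=1$. The Hamiltonian is
\begin{equation}
H=-\sum_i\Delta_{x_i}-\frac1M\sum_j\Delta_{y_j}+\sum_{i,j}v(x_i-y_j)\,,
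\end{equation}
with Dirichlet boundary conditions. As is usual for cold atoms, only unlike
particles interact. The potential $v$ is radial, takes values in $[0,\infty]$,
and vanishes for $|x|>R_0$. Its scattering length $a\leq R_0$ is defined by
\begin{equation}\label{scat}
-\Delta\varphi_0+v\varphi_0=0\,,\qquad \varphi_0(x)=1-a/|x|\quad\mbox{for } |x|\geq R_0\,,
\end{equation}
see \cite[App.~A]{LY}. Including the recoil of the heavy particle would change
$a$ by a relative amount of at most $1/M$.

The pressure at zero temperature is
\begin{equation}
P(\mu_\lt,\mu_\hv)=-\lim_{L\to\infty}L^{-3}\inf{\rm spec}\,
(H-\mu_\lt N_\lt-\mu_\hv N_\hv)\,.
\end{equation}
The limit exists by the usual subadditivity argument \cite{R}. For positive
chemical potentials, the two pure gases have the pressures
\begin{equation}
P_\lt=\frac{\mu_\lt^{5/2}}{15\pi^2}\,,\qquad
P_\hv=\frac{(M^{3/5}\mu_\hv)^{5/2}}{15\pi^2}\,,
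\end{equation}
and clearly $P\geq\max\{P_\lt,P_\hv\}$. We call $\mu_\lt=M^{3/5}\mu_\hv$ the
{\it coexistence line}, and we set
\begin{equation}\label{param}
k=\max\{\mu_\lt,M^{3/5}\mu_\hv\}^{1/2}\,,\qquad k_\hv=M^{1/5}k\,,\qquad
g=\frac2{3\pi}M^{3/5}ka\,.
\end{equation}
On the coexistence line, $k$ and $k_\hv$ are the Fermi momenta of the two pure
gases, and both gases are dilute if $k_\hv R_0\ll1$. The number $g$ is the
mean-field energy of a particle immersed in the other gas, divided by its
chemical potential. Stoner's theory predicts complete separation precisely for
$g\geq1$. For hard spheres, $g$ of order one means $k_\hv R_0\sim M^{-2/5}$.

To describe the true threshold, let $P_0=1/(15\pi^2)$ and
\begin{equation}
\Phi(n)=1-\tfrac52n+\tfrac32n^{5/3}\,,\qquad 0\leq n\leq1\,.
\end{equation}
This function is convex and decreases from $1$ to $0$. By a {\it profile} we
mean a measurable function $n:\R^3\to[0,1]$ that equals $1$ outside a bounded
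set. Let $g_*$ be the infimum of all $g>0$ such that
\begin{equation}\label{gstar}
\Tr(-\Delta+gn-1)_-\leq P_0\int_{\R^3}\Phi(n(x))\,dx\qquad\mbox{for every profile } n\,.
\end{equation}
Here $t_-=\max\{-t,0\}$. The right side is the Thomas--Fermi cost of depleting
the heavy gas to relative density $n$, and the left side is the energy that
light particles gain by moving in. Note that $g_*$ depends on neither $v$ nor
$M$.

\begin{thm}\label{T1}
For every $\gamma>0$ there is a $\delta>0$ such that the following holds for all
$M\geq1/\delta$ and all $v$, $\mu_\lt$, $\mu_\hv$ with $k_\hv R_0\leq\delta$.
\begin{itemize}
\item[(a)] If $g\geq g_*+\gamma$, then
\begin{equation}\label{main}
P(\mu_\lt,\mu_\hv)=\max\{P_\lt,P_\hv\}\,.
\end{equation}
\item[(b)] If $g\leq g_*-\gamma$, then $P(\mu_\lt,\mu_\hv)>\max\{P_\lt,P_\hv\}$
on the coexistence line.
\end{itemize}
\end{thm}

\begin{thm}\label{T2}
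We have $1\leq g_*<\infty$. If the Lieb--Thirring inequality in three dimensions
holds with the semiclassical constant, that is, if
$\Tr(-\Delta-W)_-\leq P_0\int W^{5/2}$ for all $W\geq0$, then $g_*=1$.
\end{thm}

The hypothesis in the second sentence is the conjecture of \cite{LT}, which is
open. It is not used anywhere else.

In case (a) the pressure is not differentiable on the coexistence line. The
densities jump from $(k^3/6\pi^2,0)$ to $(0,k_\hv^3/6\pi^2)$. At fixed densities
this means phase separation. Let $\Nn$ be the number of heavy particles that
have a light particle within distance $1/k$.

\begin{cor}\label{C1}
Let $\varrho_\lt,\varrho_\hv>0$, define $k$ by
$k^3=6\pi^2(\varrho_\lt+M^{-3/5}\varrho_\hv)$, and assume the hypotheses of
Theorem~\ref{T1}(a). For $N_\lt=\lfloor\varrho_\lt L^3\rfloor$ and
$N_\hv=\lfloor\varrho_\hv L^3\rfloor$, the ground state energy of $H$ is
\begin{equation}\label{can}
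\tfrac35(6\pi^2)^{2/3}\big(\varrho_\lt+M^{-3/5}\varrho_\hv\big)^{5/3}L^3+O(L^2)\,.
\end{equation}
In every ground state, $\langle\Nn\rangle=O(L^2)$.
\end{cor}

Thus the bulk energy does not depend on the interaction, and the number of heavy
particles in contact with light ones is at most of surface order. For hard
spheres of diameter $a$, monotonicity in $a$ gives a single critical value.

\begin{cor}\label{C2}
For hard spheres, let $a_{\rm c}$ be the infimum of all $a$ for which
(\ref{main}) holds on the coexistence line. Then (\ref{main}) holds for all
$a>a_{\rm c}$, and
\begin{equation}
\lim_{M\to\infty}M^{3/5}k\,a_{\rm c}=\frac{3\pi}2\,g_*\,.
\end{equation}
\end{cor}

The following cases are not covered by our results.

\begin{itemize}
\item {\it Equal masses:} Stoner's original problem remains open. We use in an
essential way that the heavy particles have a much shorter wavelength than the
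light ones.
\item {\it Positive temperature:} The first order transition should persist at
low temperature, but we do not prove this. Each phase then contains a few
particles of the other species, and no formula like (\ref{main}) can hold.
\item {\it Interaction between like particles:} For the same reason of
exactness, we need the two pure phases to be ideal gases.
\end{itemize}

The paper is organized as follows. Section~\ref{prelim} contains the
one-particle estimates. The main one is a Berezin--Li--Yau inequality
\cite{B,LiY} with a surface term, valid for arbitrary sets and for a barrier of
finite height. It yields Theorem~\ref{T2}. In Section~\ref{LB} we prove
Theorem~\ref{T1}(b) with a trial state.

Section~\ref{UB} contains the proof of Theorem~\ref{T1}(a). The difficulty is
that no error proportional to the volume is allowed, however small. In
particular we cannot localize the heavy particles everywhere. Nor can we bound
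the energy of the light particles by letting them fill all voids, because the
heavy Fermi sea has voids of every size with positive density. We therefore fix
the light particles and {\it explore} the heavy gas, starting from their
positions and stopping wherever it is dense. The heavy particles are localized
only in the explored region, so all errors are proportional to the amount of
contact between the species. They are paid for by the surface term. The
interaction enters through the generalized Dyson lemma of \cite{LSS}, as in
\cite{S}. The corollaries are proved in Section~\ref{CP}.

\section{Preliminaries}\label{prelim}

\subsection{Units and Notation}

Raising the smaller of $\mu_\lt$ and $M^{3/5}\mu_\hv$ until they agree does not
change $k$ or the right side of (\ref{main}), and it cannot lower $P$. Hence it
suffices to work on the coexistence line. By scaling we take $k=1$, and we write
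$K=M^{1/5}$ and $\rho_0=1/(6\pi^2)=\frac52P_0$. Then $g=4\pi a\rho_0K^3$, and
$H-\mu_\lt N_\lt-\mu_\hv N_\hv=\Hh_\lt+\Hh_\hv$ with
\begin{equation}
\Hh_\lt=\sum_i\big(-\Delta_{x_i}+v_Y(x_i)-1\big)\,,\qquad
\Hh_\hv=K^{-5}\sum_j\big(-\Delta_{y_j}-K^2\big)\,,
\end{equation}
where $v_Y(x)=\sum_jv(x-y_j)$. Both pure gases have pressure $P_0$.

We write $p=-i\nabla$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm when
applied to an operator. Inequalities between operators are meant in the sense of
quadratic forms. The map $h\mapsto\Tr h_-$ is convex and decreasing. If
$h\geq-Z$ with $Z\geq0$, then $\Tr h_-\leq\Tr Z$, and the sum of $h$ over any
number of identical fermions is at least $-\Tr Z$.

For a function $f$ on $\R^3$ let
\begin{equation}
\Vv(f)=\iint_{|x-y|\leq1}|f(x)-f(y)|\,dx\,dy\,.
\end{equation}
Then
\begin{equation}\label{shift}
\|f(\cdot+z)-f\|_{L^1}\leq C(1+|z|)\Vv(f)\,.
\end{equation}
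For $|z|\leq1/2$ this follows from the triangle inequality, averaged over an
intermediate shift $|z'|\leq1/2$. Larger shifts are split into steps. Writing
the Hilbert--Schmidt norm in terms of the kernel, we deduce that for a bounded
set $\Omega$ and a Fourier multiplier $f(p)$,
\begin{equation}\label{HS}
\|1_{\Omega^c}f(p)1_\Omega\|_2^2\leq C\|f\|_{H^1}^2\,\Vv(1_\Omega)\,.
\end{equation}

\subsection{A Berezin--Li--Yau Inequality with a Surface Term}

The next lemma is a continuum version of the boundary estimate of \cite{FLU}. As
there, the gain arises because a function that is small on a set must have
momenta outside the Fermi ball. Other improvements of the Berezin--Li--Yau
inequality are given in \cite{Me,FLP}.

\begin{lem}\label{BLY}
There are constants $G,c>0$ such that, for every profile $\sigma$,
\begin{equation}
\Tr(-\Delta+G\sigma-1)_-\leq P_0\int(1-\sigma)-c\,\Vv(\sigma)\,.
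\end{equation}
\end{lem}

\begin{proof}
Write $\sigma=\int_0^11_{\{\sigma>t\}}dt$. The left side is convex, and both
terms on the right are additive under this decomposition. Hence we may assume
that $\sigma=1_D$, where $\Omega=D^c$ is bounded. Let $\Vv=\Vv(1_\Omega)$,
$A=(1-p^2)_+$ and $B=(p^2-1)_+$. Note that $\Tr1_\Omega A1_\Omega=P_0|\Omega|$.

For $0<\eta\leq1/4$, choose smooth radial multipliers $\alpha,\beta\geq0$ with
$\alpha+\beta\leq1$ as follows. The function $\alpha$ equals $1$ for
$|p|\leq1-2\eta$ and $0$ for $|p|\geq1-\eta$. The function $\alpha+\beta$ equals
$1$ for $|p|\leq1+\eta$ and $0$ for $|p|\geq1+2\eta$. Then $\eta\alpha^2\leq A$
and $\eta(1-\alpha-\beta)^2\leq B$. Since $\alpha=1-\beta-(1-\alpha-\beta)$,
every measurable $E\subset D$ satisfies
\[
\alpha1_E\alpha\leq3\cdot1_D+3\beta1_E\beta+3\eta^{-1}B\,.
\]
Therefore
\[
1+\Delta=A-B\leq Z_0+1_D\,,\qquad
Z_0=A-\tfrac\eta3\alpha1_E\alpha+\eta\beta1_E\beta\,,
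\]
and $0\leq Z_0\leq2$. For $t>0$, the Schwarz inequality gives
\[
Z_0\leq Z+(t+2)1_D\,,\qquad
Z=1_\Omega Z_01_\Omega+t^{-1}1_\Omega Z_01_DZ_01_\Omega\,.
\]
So $-\Delta+(t+3)1_D-1\geq-Z$. By (\ref{HS}), applied to $A$, $\alpha$ and
$\beta$, we have $\|1_DZ_01_\Omega\|_2^2\leq C_\eta\Vv$. Thus
\begin{equation}\label{trZ}
\Tr Z\leq P_0|\Omega|-\tfrac\eta3J(E)+C_\eta t^{-1}\Vv\,,\qquad
J(E)=\|1_E\alpha1_\Omega\|_2^2-3\|1_E\beta1_\Omega\|_2^2\,.
\end{equation}
It suffices to find a universal $\eta$, and a set $E$, such that
$J(E)\geq c\Vv$. The lemma then follows by taking $t$ large.

Let $b(x)$ be the volume of the part of $\Omega$ within distance $1$ of $x$, so
that $\Vv=2\int_Db$. On $|x|\leq1$ the kernel of $\alpha$ is bounded below by a
positive constant independent of $\eta$. Hence
$\|1_E\alpha1_\Omega\|_2^2\geq c_0\int_Eb$. Also,
$\|1_F\beta\|_2^2\leq C\eta|F|$ for every set $F$.

Tile $\R^3$ by cubes of side $1/4$, and let $O$ be the union of the cubes that
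are at least half filled by $\Omega$. Let $E_0$ be the part of $D$ lying in
these cubes or in cubes that share a face with one of them. On $E_0$ we have
$b\geq2^{-7}$, so
\begin{equation}\label{J0}
J(E_0)\geq(2^{-7}c_0-C\eta)|E_0|\,.
\end{equation}
A cube outside $O$ is at least half filled by $D$. This gives
$|\Omega\setminus O|\leq C\Vv$. It also shows that $O$ has at most $C|E_0|$
boundary faces, so that $\Vv(1_O)\leq C|E_0|$. Since $D\cap O\subset E_0$,
(\ref{HS}) yields
\[
\|1_D\beta1_\Omega\|_2^2\leq\|\beta1_{\Omega\setminus O}\|_2^2
+\|1_{E_0}\beta\|_2^2+\|1_{O^c}\beta1_O\|_2^2\leq C\eta\Vv+C_\eta|E_0|\,,
\]
and therefore
\begin{equation}\label{J1}
J(D)\geq(c_0/2-C\eta)\Vv-C_\eta|E_0|\,.
\end{equation}
Fix $\eta$ so small that the brackets in (\ref{J0}) and (\ref{J1}) are positive.
A suitable convex combination of the two bounds shows that
$\max\{J(E_0),J(D)\}\geq c\Vv$.
\end{proof}

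\subsection{The Critical Coupling}

\begin{proof}[Proof of Theorem~\ref{T2}]
For $g<1$, the profile $n\equiv1$ violates (\ref{gstar}). Hence $g_*\geq1$.
Given any profile $n$, let $\sigma=\min\{1,4n\}$. Then $\sigma\leq4n$ and
$1-\sigma\leq\Phi(n)$, so Lemma~\ref{BLY} gives $g_*\leq4G$.

For the last claim, take $W=1-n$. It is enough to check that
$(1-n)^{5/2}\leq\Phi(n)$. By Taylor's formula,
\[
(1-n)^{5/2}=1-\tfrac52n+\tfrac{15}4n^2I(n)\,,\qquad
I(n)=\int_0^1(1-u)\sqrt{1-nu}\,du\,.
\]
The function $n^{1/3}I(n)$ is log-concave. Its derivative vanishes at $n=1$,
since $I(1)=2/5$ and $I'(1)=-2/15$. Hence $n^{1/3}I(n)\leq2/5$, which is the
desired inequality.
\end{proof}

Above $g_*$, inequality (\ref{gstar}) holds with a margin. For a profile $n$ let
\begin{equation}
\Mm(n)=\Vv(n)+\int_{\{n<1\}}n\,.
\end{equation}

\begin{lem}\label{margin}
Let $g_0>g_*$ and $0<\theta<1/2$. There is a $c_1>0$ such that, for every
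profile $n$ with values in $[0,1-\theta]\cup\{1\}$,
\begin{equation}\label{marg}
\Tr(-\Delta+g_0n-1)_-\leq P_0\int\Phi(n)-2c_1\Mm(n)\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma=\min\{1,4n\}$ again. For $n\leq1/4$ we have
$\Phi(n)-(1-\sigma)\geq\frac32n$, and for $1/4\leq n\leq1-\theta$ this
difference is at least $\Phi(1-\theta)>0$. Moreover,
$\Vv(n)\leq\Vv(\sigma)+C\int_{\{n<1\}}n$. Hence Lemma~\ref{BLY} gives
(\ref{marg}), with some positive constant, when $g_0$ is replaced by any
$G'\geq4G$. Take $G'>g_0$ and $g'\in(g_*,g_0)$. Then $g_0$ is a convex
combination of $G'$ and $g'$ with positive weights, and (\ref{gstar}) holds for
$g'$. The claim follows from convexity.
\end{proof}

\section{Lower Bound to the Pressure}\label{LB}

In this section we prove Theorem~\ref{T1}(b). We may assume that
$g'=g_*-\gamma$ is positive.

\subsection{The Trial State}

Some profile $n$ violates (\ref{gstar}) at $g'$. Hence there are real
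orthonormal functions $u_1,\dots,u_J\in C_c^\infty(\R^3)$, with density
$\rho=\sum_iu_i^2$, such that
\begin{equation}\label{viol}
\sum_i\int\big(|\nabla u_i|^2-u_i^2\big)+g'\int n\rho+P_0\int\Phi(n)<0\,.
\end{equation}
Let $\Lambda_0$ be a cube containing the supports of $\rho$ and $1-n$, and
divide it into small cubes $Q$. Replace $n$ on each $Q$ by its average $n_Q$,
which does not increase $\int\Phi(n)$. Let $\bar\rho$ be the function that
equals, on each $Q$, the maximum of $\rho$ over $Q$ and the cubes touching it.
If the cubes are small enough, (\ref{viol}) remains true with $\bar\rho$ in
place of $\rho$. We call the new left side $-2e$. All of these choices depend
only on $\gamma$.

Let $D_\lt(X)$ be the normalized Slater determinant of the $u_i$. Let $D_\hv(Y)$
be the one formed from the lowest $\lfloor n_Q\rho_0K^3|Q|\rfloor$ Dirichlet
eigenfunctions of each $Q$. By Weyl's law, the expectation of $\Hh_\hv$ in
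$D_\hv$ is
\begin{equation}
E_\hv=P_0\int_{\Lambda_0}(\Phi(n)-1)+o(1)\,,
\end{equation}
where $o(1)$ refers to $\delta\to0$.

Put $R=\sqrt\delta/K$, so that $a\leq R_0\leq\sqrt\delta R$. Let
$f=\varphi_0/(1-a/R)$ for $|x|\leq R$, and $f=1$ otherwise. Then $0\leq f\leq1$
and $\int(|\nabla f|^2+vf^2)=4\pi a/(1-a/R)$. Following Dyson \cite{D}, we
correlate each light particle with its nearest heavy one:
\begin{equation}
\Psi=FD_\lt D_\hv\,,\qquad F=\prod_{i=1}^J\min_jf(x_i-y_j)\,.
\end{equation}

\subsection{The Energy of the Trial State}

Integration by parts, carried out in each cube $Q$ for the heavy particles,
gives
\begin{align}\nonumber
\langle\Psi|\Hh_\lt+\Hh_\hv|\Psi\rangle
&=\int F^2D_\hv^2D_\lt\sum_i(-\Delta_{x_i}-1)D_\lt+E_\hv\|\Psi\|^2\\
&\quad+\int\Big(|\nabla_XF|^2+M^{-1}|\nabla_YF|^2+F^2\sum_iv_Y(x_i)\Big)D_\lt^2D_\hv^2\,.
\label{trial}
\end{align}
The set where $F\neq1$ has probability at most $CK^3R^3=o(1)$ with respect to
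$D_\lt^2D_\hv^2$. Hence $\|\Psi\|\to1$, and the first term on the right
converges to $\sum_i\int(|\nabla u_i|^2-u_i^2)$. The bracket in the last term is
at most $(1+J/M)\sum_{i,j}(|\nabla f|^2+vf^2)(x_i-y_j)$. That term is therefore
bounded by
\[
\frac{1+J/M}{1-a/R}\,4\pi a\rho_0K^3\int n\bar\rho\leq(1+o(1))\,g'\int n\bar\rho\,.
\]
For small $\delta$, the energy of $\Psi/\|\Psi\|$ is thus at most
$-P_0|\Lambda_0|-e$.

We fill space with copies of this state, leaving corridors of width $R_0$ so
that different copies do not interact. If $L_0$ is the side of $\Lambda_0$, this
gives $P\geq(P_0L_0^3+e)/(L_0+R_0)^3$. Since $R_0\leq\delta$, the right side
exceeds $P_0$ for small $\delta$.

\section{Upper Bound to the Pressure}\label{UB}

We now assume that $g\geq\bar g=g_*+\gamma$. We shall show that there is a
$\xi>0$ such that, for small $\delta$ and every integer $L$,
\begin{equation}\label{goal}
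\Hh_\lt+\Hh_\hv\geq-P_0L^3+\xi K^{-3}\Nn\,.
\end{equation}
This implies Theorem~\ref{T1}(a).

Fix $0<\theta<1/3$ so small that
\begin{equation}
g_0=(1-\theta)^3g_1-6\theta>g_*\,,\qquad\mbox{where }g_1=(1-2\theta)\bar g\,.
\end{equation}
Let $c_1$ be the constant of Lemma~\ref{margin}, and fix an integer $m$ with
$(\pi/2m)^2\leq\theta$. Constants may depend on $\bar g$ and $\theta$ from now
on. The remaining parameters are chosen in the order
\[
\eps\,,\quad\kappa\,,\quad r\,,\quad\xi\,,\quad\delta\,.
\]
Here $\kappa$ is large and the others are small, each in terms of its
predecessors. Distances between sets, and between points and sets, are measured
in the maximum norm and denoted by $d$.

\subsection{Cells and Labels}

Divide $\Lambda$ into {\it cells} $Q$ of side $r\leq1/3$, with $1/r$ an integer.
Divide each cell into {\it subcells} $q$ of side $\ell$, where
$\eps/2\leq K\ell\leq\eps$, and put $R=\eps\ell$. For small $\delta$ we have
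$R_0\leq R/2$. Let $N_Q$ be the number of heavy particles in $Q$, and let
$N_0=\rho_0K^3r^3$ be its typical value in the heavy phase. We need a smooth
count of well separated heavy particles, and we use
\begin{equation}
\nu_Q=\sum_{q\subset Q}\max_j\psi_q(y_j)\,,\qquad
\psi_q(y)=\min\big\{1,\,[d(y,q^c)/R-1]_+\big\}\,.
\end{equation}
Note that $\nu_Q\leq N_Q$, and that the ball of radius $R$ around $y$ lies in
$q$ whenever $\psi_q(y)>0$.

Given $Y$, we label the cells independently at random. The cell $Q$ is
{\it full} with probability $\sin^2\vartheta_Q$ and {\it open} with probability
$\cos^2\vartheta_Q$, where
\begin{equation}
\vartheta_Q=\frac\pi2\min\big\{1,\,\theta^{-1}[\nu_Q/N_0-1+2\theta]_+\big\}\,.
\end{equation}
Thus $\nu_Q>(1-2\theta)N_0$ in full cells and $\nu_Q<(1-\theta)N_0$ in open
cells. Each occupied subcell contributes at most $R^{-2}$ to
$|\nabla_Y\nu_Q|^2$. Hence
\begin{equation}\label{grad}
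|\nabla_Y\vartheta_Q|^2\leq C(N_0R)^{-2}N_Q\leq\xi K^2N_Q
\end{equation}
for large $K$.

We define a profile $n$ by $n=\nu_Q/N_0$ on open cells, and $n=1$ on full cells
and outside $\Lambda$. It takes values in $[0,1-\theta]\cup\{1\}$.

\subsection{The Light Particles in a Fixed Environment}

In this subsection $Y$ and the labels are fixed. We use the following result
from \cite[Lemma~4 and Cor.~1]{LSS}, in the form given in \cite[Lemma~5]{S}. Our
$v$ is called $v/2$ there.

\begin{lem}\label{dyson}
Let $0\leq\chi\leq1$ be radial, and assume that the Fourier transform $\hat h$
of $1-\chi$ lies in $L^1\cap L^\infty$. For $R>R_0$ let
\[
f_R(x)=\sup_{|y|\leq R}|\hat h(x-y)-\hat h(x)|\,,\qquad
w_R=\frac2{\pi^2}f_R\int f_R\,.
\]
Let $U\geq0$ be radial and supported in $R_0\leq|x|\leq R$, with $\int U=4\pi$.
If the points $z_j$ have mutual Euclidean distances at least $2R$, then for
every $\theta>0$, on $H^1(\R^3)$,
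\[
p^2\chi(p)^2+\sum_jv(x-z_j)\geq
a\sum_j\big[(1-\theta)U(x-z_j)-\theta^{-1}w_R(x-z_j)\big]\,.
\]
\end{lem}

We take $U$ constant on the annulus, so that $U\leq4R^{-3}$. We choose smooth
radial functions $\varphi,\chi\geq0$ with $\varphi^2+\chi^2=1$, such that
$\varphi=1$ for $|p|\leq\kappa$ and $\varphi=0$ for $|p|\geq2\kappa$. Then
$w_R\leq C_\kappa R^2\omega$, where $\omega(x)=(1+|x|)^{-5}$.

Let
\begin{equation}
h=-\Delta+v_Y-1-2\theta1_{\{n=1\}}\,.
\end{equation}
For a union of cells $\Omega$, let $n_\Omega$ be the profile that equals $n$ on
$\Omega$ and $1$ elsewhere.

\begin{lem}\label{local}
For every union of cells $\Omega$ there is an operator $Z_\Omega\geq0$ on
$L^2(\Omega)$ such that
\begin{equation}\label{trloc}
\Tr Z_\Omega\leq P_0\int\Phi(n_\Omega)-c_1\Mm(n_\Omega)\,,
\end{equation}
and $\langle u|h|u\rangle\geq-\langle u|Z_\Omega|u\rangle$ for all
$u\in H^1(\R^3)$ vanishing outside $\Omega$.
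\end{lem}

\begin{proof}
In each subcell $q\subset\Omega$ that contains a heavy particle with $\psi_q>0$,
select one such particle. Call the selected positions $z_j$. They are at least
$2R$ apart. A cell $Q\subset\Omega$ contains at least $\nu_Q$ of them. We give
these equal weights $a_j$, with
\[
4\pi\sum_{z_j\in Q}a_j=g_1\int_Qn\,.
\]
Since $(1-2\theta)n\leq\nu_Q/N_0$ on $Q$, we have
$a_j\leq\bar g/(4\pi\rho_0K^3)\leq a$. The potential
\[
V=\sum_ja_jU(\cdot-z_j)+g_11_{\Omega^c}
\]
has the same integral as $g_1n_\Omega$ over every cell of the grid, extended to
all of $\R^3$. Moreover $\|V\|_\infty\leq C\eps^{-6}$, independently of $\kappa$
and $r$.

Apply Lemma~\ref{dyson} to a random subset of the $z_j$ that contains $z_j$ with
probability $a_j/a$, and average. On functions vanishing outside $\Omega$ this
gives
\begin{equation}\label{d1}
p^2\chi^2+v_Y\geq(1-\theta)V-C_\kappa R^2\,\omega*n_\Omega\,.
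\end{equation}
We multiply (\ref{d1}) by $1-\theta$, keeping
$\theta p^2\chi^2\geq\theta\kappa^2\chi^2$ in reserve.

Since $(1-\varphi)^2\leq\chi^2$, every bounded function $W\geq0$ satisfies
\begin{equation}\label{d2}
(1-\theta)\varphi W\varphi-\theta^{-1}\|W\|_\infty\chi^2\leq W
\leq2\varphi W\varphi+2\|W\|_\infty\chi^2\,.
\end{equation}
We use the first inequality for $V$. Both $|\varphi u|^2$ and
$|\nabla\varphi u|^2$ are bounded pointwise by $C_\kappa\,\omega*|u|^2$.
Estimating the oscillation of $|\varphi u|^2$ in each cell, we obtain
\begin{equation}\label{d3}
\varphi V\varphi\geq g_1\varphi n_\Omega\varphi-C_\kappa r\,\omega*n_\Omega\,.
\end{equation}

The negative local potentials that have appeared in $h$, (\ref{d1}) and
(\ref{d3}) are together bounded in size by
\[
W=2\theta1_{\{n_\Omega=1\}}+C_\kappa r\,\omega*n_\Omega\,.
\]
For small $r$ we have $W\leq3\theta$. Hence $W\leq3\theta n_\Omega+W_1$, where
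$W_1=C_\kappa r\,1_{\{n_\Omega<1\}}\,\omega*n_\Omega$. Using the second
inequality of (\ref{d2}) for $W$, we arrive at
\[
h\geq\varphi\big(p^2+g_0n_\Omega-1-2W_1\big)\varphi
+\big(\theta\kappa^2-3-\theta^{-1}\|V\|_\infty\big)\chi^2\,.
\]
We choose $\kappa$ so that the last bracket is positive, and we set
\[
Z_\Omega=1_\Omega\,\varphi\big[(p^2+g_0n_\Omega-1)_-+2W_1\big]\varphi\,1_\Omega\,.
\]
By (\ref{shift}), $\int_{\{n_\Omega<1\}}\omega*n_\Omega\leq C\Mm(n_\Omega)$.
Therefore $\Tr\varphi W_1\varphi\leq C_\kappa r\Mm(n_\Omega)$. For small $r$,
(\ref{trloc}) now follows from Lemma~\ref{margin}.
\end{proof}

Call two open cells {\it linked} if their distance is at most $4m$. The union of
the cells in a connected component of this relation is a {\it cluster}. For a
cluster $\Cc$ let $\Omega_\Cc=\{x\in\Lambda:d(x,\Cc)\leq2m\}$. These sets are
disjoint unions of cells, and the open cells of $\Omega_\Cc$ are those of $\Cc$.
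We write $n_\Cc$ and $Z_\Cc$ for the corresponding profile and operator. Define
\[
\zeta_\Cc(x)=\cos\Big(\frac\pi2\min\big\{1,[d(x,\Cc)/m-1]_+\big\}\Big)\,,\qquad
\zeta_0=\Big(1-\sum_\Cc\zeta_\Cc^2\Big)^{1/2}\,.
\]
The localization error of this partition of unity is at most
$\theta1_{\{n=1\}}$. The function $\zeta_0$ vanishes on all open cells, and
Lemma~\ref{local} gives $Z_\Omega=0$ when $\Omega$ is the union of the full
cells. The IMS formula therefore yields, on $H^1_0(\Lambda)$,
\begin{equation}\label{one}
-\Delta+v_Y-1\geq\theta1_{\{n=1\}}-\sum_\Cc\zeta_\Cc Z_\Cc\zeta_\Cc\,.
\end{equation}

\subsection{The Explored Region}

Given $X$ and the labels, let $S$ be the smallest union of cells with the
following two properties.
\begin{itemize}
\item[(i)] $S$ contains every cell within distance $4m$ of a light particle.
\item[(ii)] If $S$ contains an open cell, it contains every cell within distance
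$4m$ of that cell.
\end{itemize}
This is a stopping set, as in the exploration of a percolation cluster. It can
be found by inspecting only the labels of its own cells, and the event
$Q\subset S$ does not depend on the label of $Q$. Let $S_{\rm o}$ and
$S_{\rm f}$ be the unions of the open and the full cells of $S$. Then
$S_{\rm o}$ is a union of clusters, and it contains every cluster $\Cc$ for
which $\Omega_\Cc$ contains a light particle.

\begin{lem}\label{light}
There is a $c_2>0$, depending only on $\bar g$, $\theta$, $m$ and $r$, such that
for fixed $Y$ and fixed labels
\begin{equation}\label{lightb}
\Hh_\lt\geq-P_0\int_S\Phi(n)+c_1\int_{S_{\rm o}}n+c_2|S_{\rm f}|\,.
\end{equation}
The right side acts by multiplication, through the dependence of $S$ on $X$.
\end{lem}

\begin{proof}
Sum (\ref{one}) over the light particles. The sum of
$\zeta_\Cc Z_\Cc\zeta_\Cc$ is at most $\Tr Z_\Cc$, and it annihilates all states
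with no light particle in $\Omega_\Cc$. Hence it is at most $\Tr Z_\Cc$ times
the indicator function of the event $\Cc\subset S$. If $N_{\rm f}$ denotes the
number of light particles in full cells, (\ref{trloc}) gives
\[
\Hh_\lt\geq-P_0\int_S\Phi(n)+c_1\int_{S_{\rm o}}n+\theta N_{\rm f}
+c_1\sum_{\Cc\subset S}\Vv(n_\Cc)\,.
\]
A full cell of $S$ lies within distance $4m$ either of a light particle in a
full cell or of an open cell of $S$. In the second case, follow a shortest path
of face-adjacent cells from that open cell to the full one. Somewhere on it, a
cell of a cluster $\Cc\subset S$ shares a face with a full cell. Each such face
contributes at least $\theta r^6$ to $\Vv(n_\Cc)$. Consequently
$|S_{\rm f}|\leq C_{m,r}(N_{\rm f}+\sum_{\Cc\subset S}\Vv(n_\Cc))$.
\end{proof}

\subsection{The Heavy Particles}

Now we fix $X$. Let $\mathbb E$ denote the average over the labels, which
produces a function of $Y$, and let $N_S$ be the number of heavy particles in
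$S$.

\begin{lem}\label{heavy}
For fixed $X$,
\begin{equation}\label{heavyb}
\Hh_\hv\geq-P_0L^3+\mathbb E\Big[P_0\int_S\Phi(n)-c_1\int_{S_{\rm o}}n
-c_2|S_{\rm f}|+\xi K^{-3}N_S\Big]\,.
\end{equation}
\end{lem}

\begin{proof}
{\it Step 1: Localization.} An {\it outcome} $\tau$ consists of the set $S$
together with the labels of its cells. By the stopping property, its probability
is $F_\tau(Y)^2$, where $F_\tau$ is the product over $Q\subset S$ of
$\sin\vartheta_Q$ or $\cos\vartheta_Q$, according to the label. The $F_\tau$ are
symmetric Lipschitz functions, and $\sum_\tau F_\tau^2=1$.

The gradients of different $\vartheta_Q$ are orthogonal, because they involve
different particles. Since the event $Q\subset S$ is independent of the label of
$Q$, it follows that
\[
\sum_\tau|\nabla_YF_\tau|^2=\sum_Q{\rm Prob}(Q\subset S)\,|\nabla_Y\vartheta_Q|^2\,.
\]
By (\ref{grad}) and the IMS formula,
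\begin{equation}\label{ims}
\Hh_\hv\geq\sum_\tau F_\tau\big(\Hh_\hv-\xi K^{-3}N_S\big)F_\tau\,.
\end{equation}
In each term $S$ is a fixed set. We split the quadratic form into the
contributions of the cells of $S$ and of $\Lambda\setminus S$, imposing no
boundary conditions between them.

\medskip
{\it Step 2: One cell.} Let $T_Q$ be the form
$\sum_j\int1_Q(y_j)|\nabla_{y_j}\Psi|^2$, and put
\[
s=N_Q/N_0\,,\qquad t=T_Q/(K^2N_0)\,,\qquad\eta=\sqrt3\pi/(Kr)\,.
\]
The contribution of $Q$ to $\Hh_\hv-2\xi K^{-3}N_S$ is
$\rho_0r^3(t-(1+2\xi)s)$. The Neumann Laplacian on $Q$ has at most
$N_0(x+\eta)^3$ eigenvalues not exceeding $K^2x^2$. By the Pauli principle,
\begin{equation}\label{weyl}
t\geq\int_0^s(x^{1/3}-\eta)_+^2\,dx\,.
\end{equation}
Minimizing over $s$, we get the bound that we use in full cells:
\begin{equation}\label{full}
\rho_0\big(t-(1+2\xi)s\big)\geq-P_0-C(\xi+\eta)\,.
\end{equation}

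For open cells we must compare $N_Q$ with $\nu_Q$. Two or more fermions in a
subcell have Neumann kinetic energy at least $\pi^2/(2\ell^2)$ per particle. For
a single particle in a subcell $q$, note that $\psi_q=1$ outside a volume
fraction $12\eps$. Splitting $u$ into its mean and the remainder, we find from
the Poincar\'e inequality that
\[
\int_q(1-\psi_q)|u|^2\leq24\eps\int_q|u|^2+\ell^2\int_q|\nabla u|^2\,.
\]
Summing over the subcells gives
$N_Q-\nu_Q\leq24\eps N_Q+\eps^2K^{-2}T_Q$. In an open cell this reads
\[
(1-24\eps)s\leq n+\eps^2t\,.
\]
There we also have $n\leq\min\{s,1\}$, so (\ref{weyl}) gives
$t\geq\frac35n^{5/3}-2\eta n$. For $2\xi\leq\eps$ and small $\eps$ it follows
that
\begin{align}\nonumber
\rho_0\big(t-(1+2\xi)s\big)&\geq\rho_0\big((1-C\eps^2)t-(1+C\eps)n\big)\\
&\geq P_0(\Phi(n)-1)-C(\eps+\eta)n\,,\label{open}
\end{align}
with a universal constant $C$. We fix $\eps$ so that $C\eps\leq c_1/2$. This
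choice does not depend on $\kappa$ or $r$, as required. For large $K$, the error
in (\ref{open}) is then at most $c_1n$.

\medskip
{\it Step 3: The unexplored region.} Let $\Ll$ be the set of points of
$\Lambda\setminus S$ within distance $\ell$ of $S$. It is a union of subcells.
By (ii), every cell of $S$ that touches $\Lambda\setminus S$ is full. Hence
$|\Ll|\leq C(\ell/r)|S_{\rm f}|$.

Let $\zeta$ and $\tilde\zeta$ be the sine and the cosine of
$\frac\pi2\min\{1,d(y,S)/\ell\}$, and let $\lambda=(\pi/2\ell)^2$. For
$u\in H^1_0(\Lambda)$,
\begin{align*}
\int_{\Lambda\setminus S}\big(|\nabla u|^2-K^2|u|^2\big)
&\geq\big\langle\zeta u\big|p^2-K^2-\lambda1_\Ll\big|\zeta u\big\rangle\\
&\quad+\int_\Ll\big(|\nabla(\tilde\zeta u)|^2-(K^2+\lambda)|\tilde\zeta u|^2\big)\,.
\end{align*}
In the last term we use the Neumann Laplacian on each subcell of $\Ll$. The
resulting operator has a negative part of trace at most $C\ell^{-5}|\Ll|$.

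For the other term, let $\Pi$ be the projection onto $p^2\leq K^2+2\lambda$.
Since $1_\Ll\leq2\Pi1_\Ll\Pi+2(1-\Pi)$, we have
\[
p^2-K^2-\lambda1_\Ll\geq-(K^2-p^2)_+-2\lambda\Pi1_\Ll\Pi\,.
\]
The function $\zeta u$ vanishes outside $\Lambda\setminus S$. Compressed to this
set, the two operators on the right have traces at most
$P_0K^5|\Lambda\setminus S|$ and $C\ell^{-5}|\Ll|$. The contribution of
$\Lambda\setminus S$ to $\Hh_\hv$ is therefore at least
\begin{equation}\label{rest}
-P_0|\Lambda\setminus S|-C_\eps(Kr)^{-1}|S_{\rm f}|\,.
\end{equation}

Choose $\xi$ small and then $K$ large, so that the errors in (\ref{full}) and
(\ref{rest}) add up to at most $c_2|S_{\rm f}|$. Since $\Phi(1)=0$, inserting
(\ref{full}), (\ref{open}) and (\ref{rest}) into (\ref{ims}) proves
(\ref{heavyb}).
\end{proof}

\subsection{Conclusion of the Proof}

Inequality (\ref{lightb}) holds for every labelling of positive probability, and
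its left side does not depend on the labels. We may therefore apply $\mathbb E$
to its right side. Adding the result to (\ref{heavyb}), we obtain
\[
\Hh_\lt+\Hh_\hv\geq-P_0L^3+\xi K^{-3}\,\mathbb E\,N_S\,.
\]
By (i) we always have $N_S\geq\Nn$, so this proves (\ref{goal}). The only
conditions imposed on $K$ and $R_0$ were that $K$ be large and that
$KR_0\leq\eps^2/4$, and both hold for small $\delta$. The proof of
Theorem~\ref{T1} is complete.

\section{Proof of Corollaries~\ref{C1} and~\ref{C2}}\label{CP}

For Corollary~\ref{C1} we again scale so that $k=1$. This means that
$\varrho_\lt+K^{-3}\varrho_\hv=\rho_0$. Enlarge the cube to integer side length
and apply (\ref{goal}). For the given particle numbers we obtain
\begin{equation}\label{canlow}
H\geq N_\lt+K^{-3}N_\hv-P_0(L+1)^3+\xi K^{-3}\Nn
=\tfrac35\rho_0L^3+\xi K^{-3}\Nn-O(L^2)\,.
\end{equation}
For an upper bound, divide $\Lambda$ into two slabs with volume fractions
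$\varrho_\lt/\rho_0$ and $K^{-3}\varrho_\hv/\rho_0$, and remove a corridor of
width $R_0$ between them. Put each species into the Dirichlet ground state of
its slab. There is no interaction energy, and each slab has energy
$\frac35\rho_0$ per unit volume up to surface terms. The total energy is
$\frac35\rho_0L^3+O(L^2)$. Comparison with (\ref{canlow}) gives both (\ref{can})
and the bound on $\langle\Nn\rangle$.

For Corollary~\ref{C2}, note that the pressure of hard spheres is non-increasing
in $a$ and never falls below $\max\{P_\lt,P_\hv\}$. Hence (\ref{main}) holds for
all $a>a_{\rm c}$. Given $0<\gamma<1$, choose $a$ so that $g=g_*\pm\gamma$. Then
$k_\hv R_0=\frac{3\pi}2gM^{-2/5}$ tends to zero as $M\to\infty$, so
Theorem~\ref{T1} applies for large $M$. It shows that
\[
g_*-\gamma\leq\frac2{3\pi}M^{3/5}k\,a_{\rm c}\leq g_*+\gamma\,.
\]
Since $\gamma$ is arbitrary, the corollary follows.

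\end{document}
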